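\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Densities at exceptional points]{The optimal range of lower and upper densities at exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $\alpha,\beta\in(0,1/2)$ such that every non-trivial measurable set $S\subset\R$ has a point at which the lower density of $S$ is at least $\alpha$ and the lower density of $\R\setminus S$ is at least $\beta$. Up to symmetry, the boundary of this region consists of three explicit algebraic arcs, and it belongs to the region. The case $\alpha=\beta$ contains Kurka's theorem on the constant $0.268486\ldots$, which is not used in the proof.
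\end{abstract}
\maketitle

\section{Introduction and main result}

A measurable set $S\subset\R$ is \emph{non-trivial} if neither $S$ nor its complement is null. The density of such a set is $0$ or $1$ almost everywhere, but never everywhere. We ask in which intervals the densities can be trapped at a well chosen point. Write $\lambda$ for Lebesgue measure and $I_r(x)=(x-r,x+r)$. For $0<\alpha,\beta<1/2$, call $x$ an \emph{$(\alpha,\beta)$-exceptional point} for $S$ if
$$ \alpha\le\liminf_{r\to0+}\frac{\lambda(S\cap I_r(x))}{2r}\le\limsup_{r\to0+}\frac{\lambda(S\cap I_r(x))}{2r}\le1-\beta, $$
and consider the statement
$$ \cH(\alpha,\beta):\quad\text{every non-trivial set has an $(\alpha,\beta)$-exceptional point.} $$

Earlier work concerns $\delta_{\cH}=\sup\{\delta:\cH(\delta,\delta)\}$. Kolyada \cite{kolyada} placed this number between $1/4$ and $0.2807\ldots$, and Szenes \cite{szenes} between $0.2629\ldots$ and $0.2718\ldots$. Cs\"ornyei, Grahl and O'Neil \cite{cgo} lowered the upper bound to $0.2710\ldots$. Finally, Kurka \cite{kurka} proved that $\delta_{\cH}=0.268486\ldots$ is the real root of $8x^3+8x^2+x-1$. Later papers treat the descriptive set theory of exceptional points \cite{acc} and densities along a fixed sequence of radii \cite{fh}.

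Kurka's theorem locates one boundary point of the region where $\cH(\alpha,\beta)$ holds. The short proof of $\cH(1/4,1/4)$ recalled in \cite{szenes} adapts to the triangle $\alpha+\beta\le1/2$. We know of no sharp result off the diagonal. Here we determine the whole region. Put
$$ g(x)=\begin{cases}
\dfrac{4x^3}{1+2x+4x^2}, & 0<x\le\frac{7-\sqrt{33}}{8}=0.1569\ldots,\\[3mm]
\dfrac{4x^2}{9}, & \frac{7-\sqrt{33}}{8}\le x\le\frac{3-\sqrt5}{4}=0.1909\ldots,\\[3mm]
\dfrac{4x^3}{1+3x+4x^2}, & \frac{3-\sqrt5}{4}\le x<\frac12 .
\end{cases} $$

\begin{theorem}\label{main}
Let $0<\alpha,\beta<1/2$. Then $\cH(\alpha,\beta)$ holds if and only if
$$ \alpha+\beta\le\tfrac12+g(\min\{\alpha,\beta\}). $$
\end{theorem}

For $\alpha=\beta=\delta$ the condition is equivalent to $8\delta^3+8\delta^2+\delta\le1$. This gives Kurka's theorem and shows that his supremum is attained. As further examples, the lower and upper densities can always be trapped in $[\frac9{32},\frac34]$, and also in $[\frac{28}{81},\frac56]$, and neither interval can be shortened at either end.

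It is convenient to double the parameters, so let $a=2\alpha$ and $b=2\beta$. Put $b_1=(7-\sqrt{33})/4$, $b_2=(3-\sqrt5)/2$ and
$$ \omega_0(b)=\frac1{1+b},\quad\frac{7-2b}{9-2b},\quad\frac{2+b}{2+3b}\qquad\text{on}\quad(0,b_1],\quad[b_1,b_2],\quad[b_2,1), $$
respectively. Let $\theta_0(b)=1-b\,\omega_0(b)$ and $\gamma(b)=2g(b/2)$. A computation gives
$$ h(b):=\frac{\theta_0(b)}{\theta_0(b)+b}=1-b+\gamma(b). $$
These functions are continuous, $\gamma$ is increasing, and $\theta_0$ and $h$ are decreasing. The condition of the theorem reads $\max\{a,b\}\le h(\min\{a,b\})$.

We use the discrete form of the problem, due to Szenes and Laczkovich \cite{szenes}. A \emph{configuration} is a finite union $C$ of intervals which contains a left half-line and is bounded above. Finite sets are ignored. Points of $C$ are \emph{black}, other points are \emph{white}, and an \emph{endpoint} of $C$ is a point where the colour changes. For an interval $I$ of length $|I|$ we write
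$$ B(I)=\lambda(I\cap C),\qquad W(I)=\lambda(I\setminus C), $$
and we abbreviate $B((x,y))$ to $B(x,y)$. We say that $I_r(c)$ is a \emph{black interval} if $W(I_r(c))\le br$, and a \emph{white interval} if $B(I_r(c))\le ar$. An interval consisting of black points only is called \emph{solid}. An endpoint is \emph{neutral} if it is the centre of no black and no white interval. Consider the statement
$$ \cK(a,b):\quad\text{every configuration has a neutral endpoint.} $$
It gets stronger as $a$ and $b$ grow. Replacing $C$ by its reflected complement shows that $\cK(a,b)$ and $\cK(b,a)$ are equivalent.

\begin{proposition}\label{restate}
{\rm(1)} If $\cH(a/2,b/2)$ fails, then $\cK(a-\varepsilon,b-\varepsilon)$ fails for some $\varepsilon>0$.

{\rm(2)} If $\cK(a,b)$ fails, then $\cH(\alpha,\beta)$ fails whenever $\alpha>a/2$ and $\beta>b/2$.
\end{proposition}

\begin{proof}
We follow the proof of the symmetric case in \cite{szenes}.

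(1) Let $S$ be a counterexample. We may assume that $S$ has density $1$ at $0$ and density $0$ at $1$. Let $S'=(-\infty,0)\cup(S\cap[0,1])$. Each $x\in[0,1]$ is the centre of an interval in which $S'$ has relative measure outside $[a/2,1-b/2]$. By compactness, finitely many radii suffice, and for some $\varepsilon>0$ all these relative measures can be taken outside $[a/2-\varepsilon,1-b/2+\varepsilon]$. A configuration with endpoints in $[0,1]$ which is close enough to $S'$ in measure then refutes $\cK(a-\varepsilon,b-\varepsilon)$.

(2) Let $C$ be a counterexample with $M$ endpoints, the extreme ones being $0$ and $1$. Choose a black or white interval centred at each endpoint, and let their radii lie in $[r_0,r_1]$, $r_0>0$. Let $d$ be the least distance between endpoints, and let $0<\varepsilon\le d/(r_1+4)$. Put $S_1=C$. To obtain $S_{n+1}$, add to $S_n$ the set $e\pm\varepsilon^n(C\cap(0,1))$ on the white side of each endpoint $e$ of $S_n$. By induction, the endpoints of $S_n$ are at least $d\varepsilon^{n-1}$ apart. Hence, within distance $(r_1+1)\varepsilon^n$ of any of its endpoints, $S_{n+1}$ agrees with a copy of $C$ scaled by $\pm\varepsilon^n$.

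The non-trivial set $S=\bigcup_nS_n$ differs from $S_{n+1}$ only within distance $2\varepsilon^{n+1}$ of the endpoints of $S_{n+1}$. If, for some $n$, a point $x$ is farther than that from all these endpoints, then $S$ has density $0$ or $1$ at $x$. Otherwise, for every $n$ there is $r\in[r_0,r_1]$ such that the relative measure of $S$ in $I_{r\varepsilon^n}(x)$ is within $(2M+1)\varepsilon/r_0$ of a number outside $(a/2,1-b/2)$. For small $\varepsilon$, no point is $(\alpha,\beta)$-exceptional.
\end{proof}

Since $h$ is continuous and decreasing, Theorem \ref{main} follows from Propositions \ref{restate}, \ref{upper} and \ref{lower}.

\section{Upper bound}

The counterexamples have the shape used in \cite{szenes,cgo,kurka}: a half-line, a gap, and many periods of a fine pattern. For $b\le b_1$ we use Szenes's pattern, and for $b\ge b_2$ Kurka's. Between these values a new pattern is needed, with a small solid interval in the middle of each large gap.

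\begin{proposition}\label{upper}
If $\max\{a,b\}>h(\min\{a,b\})$, then $\cK(a,b)$ fails.
\end{proposition}

By symmetry we assume $b\le a$. Since $h(0.54)<0.54$, monotonicity allows us to assume $b\le0.54$. Then $a>h(b)>1/2$.

For $b\le b_1$, one period consists of a solid interval of length $1$ followed by a gap of length $b$. For $b>b_1$, put
$$ l=\min\{3-b,1/b\},\qquad f=\tfrac12(l+1-b),\qquad e=1-bl . $$
Then $1\le f$, $1\le l\le1+f$ and $0\le e<0.16$. A \emph{large gap} is an interval of length $1$ whose points are white except for a central solid interval of length $e$. One period consists of the following pieces, with their lengths:
$$ \underbrace{\text{solid}}_{l}\quad\underbrace{\text{large gap}}_{1}\quad\underbrace{\text{solid}}_{f}\quad\underbrace{\text{gap}}_{b}\quad\underbrace{\text{solid}}_{f}\quad\underbrace{\text{large gap}}_{1}. $$
It has length $2l+3$ and white measure $b(2l+1)$. In all cases, the proportion of black in a period is $\theta_0(b)$. Let $H_N$ consist of $N$ periods followed by one more copy of the first solid interval.

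\begin{claim}\label{pattern}
Each endpoint of $H_N$ other than the two extreme ones is the centre of a black or white interval contained in the convex hull of $H_N$.
\end{claim}

\begin{proof}
For $b\le b_1$, the radius $1$ gives a black interval. Let $b>b_1$. At an end of a piece of length $l$, the radius $l$ gives white measure $bl$. At the opposite end of the adjacent large gap, the radius $l+1=2f+b$ gives white measure $b(l+1)$. At an end of a gap of length $b$, the radius $1$ gives white measure $b$. These three intervals are black. If $e>0$, then at an end of a piece of length $e$ the radius $(1-e)/2$ gives black measure at most $e\le a(1-e)/2$, so this interval is white.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\theta_N$ be the relative measure of $H_N$ in its convex hull, so that $\theta_N\to\theta_0(b)>1-b$. For large $N$, define $m\in(0,1)$ by $1-m=1/(\theta_N+b)$. Let $C$ be the union of $(-\infty,0)$ and an affine copy of $H_N$ with hull $(m,1)$. Then $W(0,1)=b(1-m)$, so $I_{1-m}(0)$ and $I_{1-m}(m)$ are black. Also $B(0,1)=\theta_N/(\theta_N+b)\to h(b)<a$, so $I_1(1)$ is white for large $N$. By Claim \ref{pattern}, no endpoint is neutral.
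\end{proof}

\section{Informal notes on the lower bound}

We examine a counterexample with as few endpoints as possible. In Section 4 we find an interval $J$ in it which, after a possible exchange of colours, is covered by black intervals. If the proportion of black in $J$ is at least $\theta$, then $\theta(1-a)\le ab$. This part is Szenes's method \cite{szenes} with two parameters. The task is then to reach $\theta=\theta_0(b)$.

The two main ideas for this are Kurka's \cite{kurka}. First, a mostly white interval lies in two black intervals whose centres are far apart (his property (C)). Second, such pairs can be arranged in a chain, whose links are of two kinds according to how the neighbouring intervals overlap. His proof takes place in an auxiliary periodic set and needs $a=b<0.5375$.

Section 5 proves a separation property directly in the counterexample. It uses Kurka's extremal points, but settles the hardest case by a two-sided argument which leaves room for $a\ne b$. Section 6 builds a different chain, made of the \emph{smallest} black intervals centred at endpoints. Their minimality gives an extra dichotomy, Claim \ref{block}(4), which is what makes the first two arcs sharp. Section 7 chooses the parameters.

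\section{A minimal counterexample}

Suppose that $\cK(a,b)$ fails. Fix a counterexample $C$ with the fewest endpoints, the extreme ones being $0$ and $1$. Every configuration with fewer endpoints has a neutral endpoint, and so does its mirror image. Define functions $P$ and $Q$, up to constants, by
$$ P(z)-P(y)=b(z-y)-W(y,z),\qquad Q(z)-Q(y)=B(y,z)-a(z-y)\qquad(y\le z). $$
Both increase strictly on solid intervals and decrease strictly on gaps.

Each endpoint $c$ is the centre of a smallest interval which is black or white. We call it the \emph{primitive interval} of $c$.

\begin{lemma}[cf.\ \cite{kurka}]\label{prim}
Let $I=I_r(c)=(y,x)$ be primitive and let $y\le z\le x$.

{\rm(1)} If $I$ is black, then $W(I)=br$ and $P(y)\le P(z)\le P(x)$.

{\rm(2)} If $I$ is white, then $B(I)=ar$ and $Q(y)\ge Q(z)\ge Q(x)$.

In particular, $I$ begins and ends with points of its own colour.
\end{lemma}

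\begin{proof}
In (1), continuity gives $W(I)=br$, and $W(I_{r'}(c))>br'$ for $0<r'<r$. If $z\le c$, then $W(z,x)\le br\le b(x-z)$. If $z>c$, then $W(z,x)\le W(I)-W(I_{z-c}(c))\le b(x-z)$. So $P(z)\le P(x)$. The other inequalities are symmetric.
\end{proof}

Put
$$ \rho=B(0,1),\qquad e_-=1-\frac{1-\rho}{b},\qquad e_+=\frac\rho a . $$
Since $a,b<1$, we have $e_-<e_+$. The endpoints in $(e_-,e_+)$ will be called \emph{inner}.

\begin{lemma}\label{inner}
We have $0\le e_-<e_+\le1$, and the primitive interval of each inner endpoint lies in $[0,1]$.
\end{lemma}

\begin{proof}
Let $z$ be the last point where $P$ attains its maximum over $\R$. It is an endpoint of $C$. By Lemma \ref{prim}, no primitive black interval contains $z$. Therefore $C\cap(-\infty,z)$ is again a counterexample, and $z=1$ by minimality. Symmetrically, $0$ is the first point of maximum of $Q$. In particular $W(0,1)\le b$ and $B(0,1)\le a$, that is, $e_-\ge0$ and $e_+\le1$.

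Let $(y,x)$ be a primitive black interval with centre $c$. We have seen that $x\le1$. If $y<0$, then
$$ 1-\rho=W(0,x)+W(x,1)\le b(x-c)+b(1-x), $$
so $c\le e_-$. Symmetrically, a primitive white interval which leaves $[0,1]$ has centre $c\ge e_+$.
\end{proof}

\begin{lemma}\label{theta}
If $0<\theta\le1$ and $\rho\ge\theta(e_+-e_-)$, then $\theta(1-a)\le ab$.
\end{lemma}

\begin{proof}
The assumption says that $\theta(1/b-1)\le\rho\,(1+\theta/b-\theta/a)$. The left side is positive, so we may replace $\rho$ by its upper bound $a$.
\end{proof}

Let $\cB$ and $\cW$ be the families of black and of white primitive intervals of inner endpoints.

\begin{lemma}\label{nested}
If both families are non-empty, then the convex hull of one of the sets $\bigcup\cB$, $\bigcup\cW$ contains the other.
\end{lemma}

\begin{proof}
Otherwise, one hull begins first, at $p$, and the other ends last, at $q$. Suppose that $p$ is the left end of $I\in\cB$ and $q$ is the right end of $I'\in\cW$; the other case is the mirror image. Let $C'$ be black to the left of $p$, white to the right of $q$, and equal to $C$ in between. By Lemmas \ref{prim} and \ref{inner}, its endpoints are the endpoints of $C$ in $(p,q)\subset(0,1)$.

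Inner endpoints keep their primitive intervals. For an endpoint $c\le e_-$, translate $I$ to the left until its centre is $c$. It gains only black points of $C'$, so it stays black. For $c\ge e_+$, translate $I'$ to the right. Thus $C'$ is a counterexample with fewer endpoints, which is impossible.
\end{proof}

Until the end of Section 6 we assume that $\cB\ne\emptyset$ and that $J=[j_-,j_+]$, the closed convex hull of $\bigcup\cB$, contains $\bigcup\cW$. If inner endpoints exist, Lemma \ref{nested} shows that this can be achieved by exchanging the colours, and $a$ with $b$. Fix members $I_-=(j_-,k_-)$ and $I_+=(k_+,j_+)$ of $\cB$. Put $K=[k_-,k_+]$, which may be empty. Note that $K\subset(e_-,e_+)$.

All inner endpoints are interior to $J$, and $J$ begins and ends with black. Hence $(e_-,e_+)\setminus J$ has only black points, and for $0<\theta\le1$ Lemma \ref{theta} gives
\begin{equation}\label{goal}
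B(J)\ge\theta|J|\quad\Longrightarrow\quad\theta(1-a)\le ab .
\end{equation}

\begin{lemma}\label{cut}
The following statements and their mirror images hold.

{\rm(1)} If $s\in K$ is not interior to a solid interval, then $s$ lies in a member of $\cB$ with centre at most $s$.

{\rm(2)} Let $p\le q$ be points of $K$, each immediately followed by black, and let $p$ be an endpoint. Then there is an interval with centre in $[p,q]$ which either belongs to $\cB$ and contains $p$, or belongs to $\cW$ and contains $q$.
\end{lemma}

\begin{proof}
(1) Let $C'$ be black to the left of $j_-$, white to the right of $s$, and equal to $C$ in between. Its endpoints are endpoints of $C$ in $(j_-,s]$, so one of them, $c$, is neutral for $C'$. If $c\le e_-$, a translate of $I_-$ with centre $c$ would be black for $C'$. So $c$ is inner. A white interval contained in $J$ stays white for $C'$. Hence the primitive interval of $c$ is black, and it must reach beyond $s$.

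(2) Let $C'$ be white to the left of $p$, black to the right of $q$, and equal to $C$ in between. Its endpoints are endpoints of $C$ in $[p,q]$, so one of them is neutral for $C'$. Black intervals to the right of $p$ stay black, and white intervals to the left of $q$ stay white. So the primitive interval of this endpoint is as required.
\end{proof}

By (1), the set $J\setminus\bigcup\cB$ has white measure zero.

\section{A separation property}

Given $\kappa$, put $\tau=\frac{2b}{1-b}-\kappa$. We say that $\kappa$ is \emph{admissible} if either $\tau\le0$, or
\begin{equation}\label{adm}
\tau\le\min\Big\{\frac{b^2}{1-b},\ \frac34,\ \frac{3(1-a)}{4a}\Big\}\qquad\text{and}\qquad a(1+b)<2(1-b).
\end{equation}
In both cases $\kappa\ge\frac{b(2-b)}{1-b}\ge\frac b{1-b}$. Consequently,
\begin{equation}\label{drop}
W(y,z)-\kappa B(y,z)\le\frac{P(y)-P(z)}{1-b}\qquad(y\le z).
\end{equation}

\begin{lemma}\label{sep}
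Let $\kappa$ be admissible, let $(u,v)\subset K$, and suppose that $D=W(u,v)-\kappa B(u,v)>0$. Then $(u,v)$ lies in two members of $\cB$ whose centres are at least $D$ apart.
\end{lemma}

The proof occupies this section. Let $s$ be the last point of maximum and $t$ the first point of minimum of $P$ on $[u,v]$. By \eqref{drop},
$$ \Delta:=P(s)-P(t)\ge P(u)-P(v)\ge(1-b)D>0 . $$
So $s<v$, $t>u$ and $s\ne t$. By Lemma \ref{prim}, a member of $\cB$ containing $s$ reaches beyond $v$, and one containing $t$ reaches beyond $u$. Lemma \ref{cut}(1) gives $I\in\cB$ containing $s$ with centre at most $s$, and $I'\in\cB$ containing $t$ with centre at least $t$.

If $s<t$, then $I$ and $I'$ contain both points, hence they contain $(u,v)$. Their centres differ by at least $t-s\ge\Delta/(1-b)\ge D$, and we are done.

Assume from now on that $u<t<s<v$. Then $t$ and $s$ are endpoints, with black after $t$ and before $s$. Put $B_0=B(t,s)$ and $W_0=W(t,s)$, so that $\Delta=bB_0-(1-b)W_0$. Applying \eqref{drop} to $(u,t)$ and $(s,v)$, we get
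\begin{equation}\label{tau}
0<D\le\frac{2\Delta}{1-b}+W_0-\kappa B_0=\tau B_0-W_0 .
\end{equation}
Thus $\tau>0$, and \eqref{adm} holds.

\begin{claim}\label{global}
A member of $\cB$ which contains $s$ and has centre at most $s$ contains $(u,v)$. So does a member which contains $t$ and has centre at least $t$.
\end{claim}

\begin{proof}
By symmetry it suffices to treat the first statement, and to show that the interval contains $t$. Suppose that its left end $z$ satisfies $z\ge t$. Its radius is at most $s-z$, so $W(z,v)\le b(s-z)$. Hence $W(s,v)\le P(s)-P(z)\le\Delta$, and
$$ D\le\frac\Delta{1-b}+W_0-\kappa B_0+\Delta=\Big(\frac{b(2-b)}{1-b}-\kappa\Big)B_0-(1-b)W_0\le0, $$
a contradiction.
\end{proof}

Suppose that $P$ exceeds $P(s)$ somewhere on $[j_-,v]$, and let $s_0$ be its last point of maximum there. Then $s_0<u$, and $s_0\ge k_-$ by Lemma \ref{prim} applied to $I_-$. Lemma \ref{cut}(1) at $s_0$ gives a member of $\cB$ with centre less than $u$ which reaches beyond $v$. This interval and $I'$ prove the lemma, because $t-u\ge(P(u)-P(t))/(1-b)\ge D$. The same argument works on the right, so we may assume that
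\begin{equation}\label{record}
P\le P(s)\ \text{ on }[j_-,v],\qquad P\ge P(t)\ \text{ on }[u,j_+].
\end{equation}
Let $x$ be the largest right end of a member of $\cW$ containing $t$, with $x=t$ if there is none. Let $y$ be the smallest left end of a member of $\cW$ containing $s$, with $y=s$ if there is none.

\begin{claim}\label{xy}
We have $t\le x<y\le s$.
\end{claim}

\begin{proof}
Suppose that $(p,x)\in\cW$ contains $t$ and has radius $r$. By the last inequality in \eqref{adm},
$$ P(p)-P(x)=(2-a-2b)r>abr=bB(p,x). $$
If $x\ge s$, then \eqref{record} bounds the left side by $\Delta\le bB_0\le bB(p,x)$, which is impossible. So $x<s$, and \eqref{record} bounds the left side by $P(s)-P(x)\le bB(x,s)$. Hence $B(t,x)<B_0/2$. This also holds when $x=t$. Symmetrically $y>t$ and $B(y,s)<B_0/2$, and the claim follows.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{sep}]
Put
$$ m=\frac{Q(s)-Q(t)}{1-a}=B_0-\frac a{1-a}W_0 . $$
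By \eqref{adm} we have $\frac a{1-a}+\frac a{2-a}\le\frac43\max\{1,\frac a{1-a}\}\le\frac1\tau$. With \eqref{tau} and $\tau<1$, this gives
\begin{equation}\label{m}
m>\frac a{2-a}W_0,\qquad m\ge B_0-\frac{W_0}\tau\ge D .
\end{equation}
Lemma \ref{prim} yields $Q(x)\le Q(t)$ and $Q(y)\ge Q(s)$. Let $q_1$ be the last point of minimum of $Q$ on $[x,y]$, and $q_2$ the first point of maximum of $Q$ on $[q_1,y]$. Then $Q(q_2)-Q(q_1)\ge(1-a)m$, so $B(q_1,q_2)\ge m$. There is black immediately after $q_1$ and immediately before $q_2$.

Suppose that a member of $\cW$ contains $q_1$ or $q_2$. By Lemma \ref{prim} it contains both. By the choice of $x$ and $y$ it contains neither $t$ nor $s$, so it lies in $(t,s)$. Its black measure is then at least $m$ and at most $\frac a{2-a}W_0$, contrary to \eqref{m}.

Now Lemma \ref{cut}(2) gives a member of $\cB$ containing $t$ with centre in $[t,q_1]$. Its mirror image gives one containing $s$ with centre in $[q_2,s]$. Both contain $(u,v)$ by Claim \ref{global}, and $q_2-q_1\ge m\ge D$.
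\end{proof}

\section{Chains of black intervals}

\begin{proposition}\label{density}
Let $b\le0.62$ and $2/3\le\omega\le1$. Put
$$ w=b\omega,\qquad\sigma=2\omega-1,\qquad\eta=2-2\omega-w, $$
and assume the following.
\begin{itemize}
\item[(A1)] $0<\eta\le w$, and $\kappa=w/\eta$ is admissible.
\item[(A2)] $(1+b-b^2)\,\sigma\ge(2+b-b^2)\,\eta$.
\item[(A3)] Either $\eta\le b\sigma$, or both $\omega\ge\frac{7-2b}{9-2b}$ and $(5+b)\omega\ge4$.
\end{itemize}
Then $W(J)\le w|J|$.
\end{proposition}

We prove this through a series of claims. Note that $\sigma\ge1-\omega$, that $1-w=\sigma+\eta$, and that (A2) implies $\sigma\ge\frac95\eta$. Put $\phi(I)=w|I|-W(I)$. It suffices to show that $\phi(p,q)\ge0$ for each component $(p,q)$ of $\bigcup\cB$. We fix a component and consider only the members of $\cB$ inside it.

Put $u_1=p$. While $u_i<q$, let $u_{i+1}$ be the largest right end of a member whose left end is at most $u_i$. The process stops with $u_{n+1}=q$. Put $v_n=q$, and for $i=n,\dots,1$ let $v_{i-1}$ be the smallest left end of a member whose right end is at least $v_i$. Then
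$$ p=v_0=u_1<v_1\le u_2<v_2\le\dots\le u_n<v_n=u_{n+1}=q . $$
Indeed, suppose that $u_i<v_i\le u_{i+1}$. The interval defining $u_{i+1}$ shows that $v_{i-1}\le u_i$. If $i\ge2$ and $v_{i-1}\le u_{i-1}$, then the interval defining $v_{i-1}$ contradicts the choice of $u_i$.

Call $N_i=(u_i,v_i)$ a \emph{core} and $L_i=(v_i,u_{i+1})$ a \emph{link}. The $i$th \emph{block} consists of $L_{i-1}$, $N_i$ and $L_i$, and its \emph{value} is
$$ V_i=\phi(L_{i-1})+2\phi(N_i)+\phi(L_i). $$
Since $L_0$ and $L_n$ are empty, $\sum_iV_i=2\phi(p,q)$. We shall distribute the values among the links so that each link receives a non-negative total.

Fix a block, and write $L^-=(v',u)$, $N=(u,v)$, $L^+=(v,u')$. Let $\cB_N$ consist of the members of $\cB$ containing $N$. They all lie in $(v',u')$. One of them has left end $v'$, and one has right end $u'$. Let $(y,x)=\bigcap\cB_N$, and put
$$ F^-=(y,u),\qquad F^+=(v,x),\qquad E^\pm=L^\pm\setminus F^\pm, $$
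$$ \psi^\pm=W(F^\pm),\qquad\mu^\pm=W(E^\pm),\qquad f^\pm=B(F^\pm), $$
$$ G=W(N),\qquad G'=G+\psi^-+\psi^+,\qquad D=\max\{0,\,G-\kappa B(N)\}, $$
$$ Z=b(u'-v')-2G'-\mu^- . $$
Every statement below about a block has a mirror image, proved in the same way.

\begin{claim}\label{block}
The following hold.
\begin{enumerate}
\item $Z\ge\mu^++bD$.
\item $Z\ge2\mu^+$.
\item $Z\ge b|E^+|$.
\item At least one of these inequalities holds:
$$ Z\ge b|L^+|+\mu^+-G'-\psi^+\quad\text{\rm(near)},\qquad\quad Z\ge\mu^++D\quad\text{\rm(far)}. $$
\item $b(|N|+|F^+|)\ge G+\psi^+$, and $f^+\ge\frac{1-b}b(D+\psi^+)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $(z,z')\in\cB_N$ have centre $c$. Then $W(z,z')=b(c-z)=b(z'-c)$. Lemma \ref{prim}, applied to the members reaching $v'$ and $u'$, gives $W(v',z)\le b(z-v')$ and $W(z',u')\le b(u'-z')$. Therefore
\begin{equation}\label{centre}
b(c-v')\ge W(v',z')\ge\mu^-+G',\qquad b(u'-c)\ge W(z,u')\ge G'+\mu^+ .
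\end{equation}

(1) The first core is an initial part of a member of $\cB$, and the last core is a final part of one. For these, $D=0$ by Lemma \ref{prim} and \eqref{drop}. The other cores lie in $[u_2,v_{n-1}]\subset K$. So, by Lemma \ref{sep}, there are always members of $\cB_N$ with centres $c$ and $c'\ge c+D$ (possibly the same member if $D=0$). Add the first part of \eqref{centre} for $c$ to the second part for $c'$.

(2) Take a member with $z'=u'$. For it, \eqref{centre} gives
\begin{equation}\label{long}
b(c-v')\ge\mu^-+G'+\mu^+,\qquad b(u'-c)\ge G'+\mu^+ .
\end{equation}
Add these inequalities.

(3) Take a member with $z'=x$. Then $b(c-v')\ge\mu^-+G'$ and $b(x-c)\ge G'$. Add these inequalities.

(4) Let $c$ be as in \eqref{long}. We show that $b(c-v)\le\psi^+$ or $b(x-c)\le\psi^+$. This is clear unless $v<c<x$. In that case $r=\min\{c-v,x-c\}$ is smaller than the radius of the primitive interval of $c$, so $\psi^+\ge W(I_r(c))>br$, as needed.

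If $b(c-v)\le\psi^+$, then \eqref{long} gives $b(v-v')\ge\mu^-+G'+\mu^+-\psi^+$, which is (near). If $b(x-c)\le\psi^+$, it gives $b|E^+|\ge G'+\mu^+-\psi^+\ge D+\mu^+$, and (far) follows from (3).

(5) By Lemma \ref{prim}, $P(u)\le P(x)$ and $P(v)\le P(x)$. The first inequality is the first assertion. Together they give
$$ f^+\ge\tfrac{1-b}b\Big(\psi^++\max\big\{0,\,G-\tfrac b{1-b}B(N)\big\}\Big), $$
and $\kappa\ge b/(1-b)$.
\end{proof}

Put $R^\pm=(1-\omega)(\psi^\pm-\mu^\pm)$ and $U=V-R^-$, where $V$ is the value of the block. Substituting the definition of $Z$, we find
\begin{equation}\label{U}
U=\omega Z-\mu^++\sigma\psi^++(3\omega-2)\psi^--(2-2\omega)G+w|N| .
\end{equation}
Since $(2-2\omega)G-w|N|=\eta(G-\kappa B(N))$, it follows that
\begin{equation}\label{U2}
U\ge\omega Z-\mu^++\sigma\psi^+-\eta D .
\end{equation}
By Claim \ref{block}(1) and $\eta\le w$, this implies
\begin{equation}\label{UR}
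U\ge R^+ .
\end{equation}

We need a second way to split $V$. Put
$$ T(I)=b|I|-2W(I)=bB(I)-(2-b)W(I), $$
$$ \nu=\frac{1-w}{2-b},\qquad\nu_1=\frac{b\sigma}{2-b},\qquad\nu_2=\frac{b\eta}{2-b}. $$
Then $T$ vanishes on members of $\cB$, and $\phi=\nu T+\nu_1B$. Also $b\nu=\nu_1+\nu_2$ and $\nu_1\ge\nu_2$. Let $T^+_{\min}$ and $T^+_{\max}$ be the extreme values of $T(I\cap L^+)$ over $I\in\cB_N$, and define $T^-_{\min}$, $T^-_{\max}$ likewise. The members attaining the two minima show that
$$ T^-_{\max}+T(N)+T^+_{\min}\ge0,\qquad T^-_{\min}+T(N)+T^+_{\max}\ge0 . $$
Since $\phi(N)\ge\nu T(N)$, we obtain $V\ge S^-+S^+$, where
\begin{equation}\label{S}
S^\pm=\nu_1B(L^\pm)+\nu\big(T(L^\pm)-T^\pm_{\min}-T^\pm_{\max}\big).
\end{equation}
The members of $\cB_N$ with the largest and the smallest right end, and likewise on the left, give
\begin{equation}\label{Tmin}
T^\pm_{\min}\le T(L^\pm),\qquad T^\pm_{\min}\le T(F^\pm).
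\end{equation}

Call a link \emph{closed} if it is covered, up to a point, by the intervals $F$ of the adjacent blocks, and \emph{open} otherwise. Empty links are closed. The \emph{type} of a block is the number of its open links. Each block gives shares to its two links as follows.
\begin{itemize}
\item A block of type $0$ gives $R^-$ and $R^+$.
\item A block of type $1$ with $L^+$ open gives $R^-$ and $U$. If $L^-$ is open, it uses the mirror image of this rule.
\item A block of type $2$ gives $S^-$ and $S^+$.
\end{itemize}
By \eqref{UR} and \eqref{S}, no block gives more than its value. The links $L_0$ and $L_n$ receive $0$.

Now fix another link $L=(v,u')$. We drop the superscript $+$ from the quantities of the block on its left. The corresponding quantities of the block on its right carry a hat. Thus $F=(v,x)$ and $\hat F=(\hat y,u')$.

If $L$ is closed, then $\mu\le\hat\psi$ and $\hat\mu\le\psi$, so it receives $R+\hat R\ge0$. For an open link we have $x<\hat y$. Up to symmetry there are three cases.

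\begin{claim}\label{c11}
An open link between two blocks of type $1$ receives $U+\hat U\ge0$.
\end{claim}

\begin{proof}
Suppose first that $\eta\le b\sigma$. Combine parts (1) and (2) of Claim \ref{block} with the non-negative weights $\eta/b$ and $\omega-\eta/b$. This gives $\omega Z\ge(2\omega-\eta/b)\mu+\eta D\ge\mu+\eta D$. So $U\ge0$ by \eqref{U2}, and likewise $\hat U\ge0$.

Now assume the second alternative of (A3). Suppose that (far) holds for one of the blocks, say the left one. Combine it with Claim \ref{block}(2), using the weights $3\omega-2$ and $2-2\omega$. By \eqref{U2},
$$ U\ge(1-\omega)\mu+\sigma\psi+\big((5+b)\omega-4\big)D\ge(1-\omega)W(L). $$
By \eqref{UR}, $\hat U\ge\hat R\ge-(1-\omega)W(L)$, and we are done.

Finally, let (near) hold for both blocks. Put $\xi=\min\{3\omega-2,\omega/2\}$. Combine (near) with parts (2) and (3) of Claim \ref{block}, using the weights $\xi$, $\xi$ and $\omega-2\xi$. Part (5) gives $w|N|\ge\omega(G+\psi)-w|F|$. Inserting both into \eqref{U}, we get
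$$ U\ge(3\omega-2-\xi)(G+\psi^-)+(3\omega-1-2\xi)\psi+(3\xi-1)\mu+b(\omega-\xi)(|E|-|F|). $$
The first term is non-negative. Since $\hat F\subset E$, we have $|E|-|F|\ge\hat f-f+\mu-\psi$. After this substitution, the coefficient of $\psi$ is
$$ 3\omega-1-b\omega-(2-b)\xi\ge2\omega-1-b\omega/2\ge0 . $$
The coefficient of $\mu$ is $3\xi-1+b(\omega-\xi)$. It is non-negative if $\xi=\omega/2$. If $\xi=3\omega-2$, it equals $(9-2b)\omega-(7-2b)\ge0$. Hence $U\ge b(\omega-\xi)(\hat f-f)$. Adding the mirror inequality for $\hat U$ finishes the proof.
\end{proof}

\begin{claim}\label{c12}
An open link with a block of type $1$ on its left and a block of type $2$ on its right receives $U+\hat S\ge0$.
\end{claim}

\begin{proof}
Write $\hat T_{\max}=T(\hat z,u')$ with $v\le\hat z\le\hat y$. We use \eqref{Tmin}. If $\hat z\ge x$, then $\hat T_{\max}\le bB(E)$ and $\hat T_{\min}\le T(L)$. If $\hat z<x$, then $\hat T_{\min}\le T(\hat F)\le bB(E)$. In this case Lemma \ref{prim}, applied to the member of $\cB$ which begins at $v$ and covers $L$, gives
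$$ T(L)-\hat T_{\max}=T(v,\hat z)=P(\hat z)-P(v)-W(v,\hat z)\ge-\psi . $$
In both cases \eqref{S} yields $\hat S\ge\nu_1f-\nu_2B(E)-\nu\psi$. By \eqref{U2} and Claim \ref{block}(5),
$$ U+\hat S\ge\omega Z-\mu-\nu_2B(E)-\Big(\eta-\frac{(1-b)\sigma}{2-b}\Big)D+\frac{(2-2b)\sigma-\eta}{2-b}\,\psi . $$
The last term is non-negative, because $\sigma\ge\frac95\eta$ and $b\le0.62$. Put
$$ \xi=\frac1b\max\Big\{0,\ \eta-\frac{(1-b)\sigma}{2-b}\Big\},\qquad\zeta=\frac\eta{2-b}. $$
Condition (A2) gives $\xi+\eta\le\sigma$, and so $\xi+\zeta\le\omega$. Combine parts (1), (3) and (2) of Claim \ref{block} with the weights $\xi$, $\zeta$ and $\omega-\xi-\zeta$. Since $|E|=B(E)+\mu$, we obtain
$$ \omega Z\ge b\xi D+\nu_2B(E)+(2\omega-\xi-\eta)\mu\ge b\xi D+\nu_2B(E)+\mu . $$
The claim follows.
\end{proof}

\begin{claim}\label{c22}
An open link between two blocks of type $2$ receives $S+\hat S\ge0$.
\end{claim}

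\begin{proof}
It is enough to prove that
\begin{equation}\label{four}
T_{\min}+T_{\max}+\hat T_{\min}+\hat T_{\max}\le2T(L)+bB(L),
\end{equation}
because then $S+\hat S\ge(2\nu_1-b\nu)B(L)=(\nu_1-\nu_2)B(L)\ge0$. Write $T_{\max}=T(v,z)$ and $\hat T_{\max}=T(\hat z,u')$. We use \eqref{Tmin}, and the fact that the values of $T$ on disjoint subintervals of $L$ add up to at most $bB(L)$.

If $z\le\hat z$, then $T_{\max}+\hat T_{\max}\le bB(L)$, and both minima are at most $T(L)$. So let $\hat z<z$. Then $T_{\max}+\hat T_{\max}=T(L)+T(\hat z,z)$. If $z\le\hat y$, use $T_{\min}\le T(L)$ and $T(\hat z,z)+T(\hat F)\le bB(L)$. The case $\hat z\ge x$ is symmetric. In the remaining case $\hat z<x<\hat y<z$, and
$$ T(\hat z,z)+T(F)+T(\hat F)=T(L)+T(\hat z,x)+T(\hat y,z)\le T(L)+bB(L). $$
This proves \eqref{four}.
\end{proof}

Every link receives a non-negative total. Hence $\sum_iV_i\ge0$, and Proposition \ref{density} is proved.

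\section{Lower bound}

\begin{proposition}\label{lower}
If $\max\{a,b\}<h(\min\{a,b\})$, then $\cK(a,b)$ holds.
\end{proposition}

\begin{proof}
Suppose not, and take a minimal counterexample. We have $\gamma(0.537)<0.074$, hence $h(0.537)<0.537$ and $\min\{a,b\}<0.537$. Since $\gamma$ is increasing, our assumption gives
\begin{equation}\label{region}
a<h(b),\qquad a<1.074-b .
\end{equation}
The assumption is symmetric, so \eqref{region} remains valid after an exchange of colours.

If there is no inner endpoint, we may assume that $(e_-,e_+)$ is solid. Lemma \ref{theta} with $\theta=\theta_0(b)$ then gives $a\ge h(b)$, a contradiction. Otherwise we may assume the setting fixed after Lemma \ref{nested}. By \eqref{goal}, it suffices to find $\theta$ with $B(J)\ge\theta|J|$ and $\theta(1-a)>ab$. The table lists our choices.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
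\hline
case & range of $b$ & $\omega$ & $\theta$\\
\hline
I & $(0,b_2]$ & $\max\{\frac1{1+b},\frac{7-2b}{9-2b}\}$ & $\theta_0(b)$\\
II & $[b_2,0.545]$ & $\frac{2+b}{2+3b}$ & $\theta_0(b)$\\
III & $[0.545,0.62]$ & $0.71$ & $1-0.71b$\\
IV & $[0.62,1)$ & not used & $\frac{2-b}{2+b}$\\
\hline
\end{tabular}
\end{center}
\medskip

We first check that $\theta(1-a)>ab$. In cases I and II this is $a<h(b)$. In cases III and IV, \eqref{region} reduces it to
$$ 0.29b^2-0.02146b-0.074>0\qquad\text{and}\qquad b^3-0.074b^2-0.074b-0.148>0, $$
respectively. Each polynomial increases on the relevant range and is positive at its left end.

It remains to prove $B(J)\ge\theta|J|$. In cases I--III we have $2/3\le\omega\le1$ and $\theta=1-b\omega$, so it suffices to verify (A1)--(A3). Note that $\sigma\ge2\eta$ implies (A2), and that
$$ \tau=\frac{2b}{1-b}-\frac w\eta=\frac{b\,\big(4-(5+b)\omega\big)}{(1-b)\,\eta}. $$
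For $b\le0.62$ we have $b^2-2.074b+0.926>0$. With \eqref{region}, this gives the inequality $a(1+b)<2(1-b)$ required in \eqref{adm}.

\smallskip
I. Here $1/(1+b)\le\omega<2/(2+b)$, which means that $0<\eta\le w$. Also $\omega\ge3/4$. Using $\omega\ge1/(1+b)$ for $b\le1/3$ and $\omega\ge3/4$ for $b\ge1/3$, we get
$$ (5+b)\omega\ge4,\qquad(6+2b)\omega\ge5 . $$
The first inequality gives $\tau\le0$ and (A3). The second is equivalent to $\sigma\ge2\eta$.

\smallskip
II. Here $\eta=b\sigma>0$ and $\kappa=\frac{2+b}{2-b}\ge1$. In particular (A3) holds. Condition (A2) and the inequality $\tau\le b^2/(1-b)$ become
$$ 1-b-2b^2+b^3\ge0\qquad\text{and}\qquad2-5b+3b^2-b^3\ge0 . $$
Both polynomials decrease on the range and are positive at $0.545$. It follows also that $\tau<3/4$. By \eqref{region}, the remaining part of \eqref{adm} follows from
$$ \frac{2b}{1-b}-\frac{2+b}{2-b}\le\frac34\cdot\frac{b-0.074}{1.074-b}. $$
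The derivative of the left side is at least $(1-b)^{-2}$, and that of the right side is smaller. So it suffices to check $b=0.545$, where the two sides are $0.646\ldots$ and $0.667\ldots$.

\smallskip
III. Here $\sigma=0.42$ and $0<\eta=0.58-0.71b<0.194$. Thus $\eta\le w$, $\sigma\ge2\eta$ and $\eta\le b\sigma$. Moreover,
$$ \tau=\frac b{1-b}\cdot\frac{0.45-0.71b}{0.58-0.71b}\le\frac{0.62}{0.38}\cdot\frac13<0.55 . $$
Since $b\ge0.545$ and $a<0.529$, the minimum in \eqref{adm} exceeds $0.65$.

\smallskip
IV. Szenes's covering bound \cite{szenes} is enough here, and we recall its proof. Cover a component $J'$ of $\bigcup\cB$ by a minimal subfamily of $\cB$, so that no point is covered more than twice. Summing $T=bB-(2-b)W$ over this subfamily gives $0\le T(J')+bB(J')$. Hence $B(J')\ge\frac{2-b}{2+b}|J'|$. The rest of $J$ has white measure zero.

\smallskip
In each case \eqref{goal} is contradicted. This proves the proposition, and with it Theorem \ref{main}.
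\end{proof}

\end{document}
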